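\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\hh}{\widehat{h}}
\newcommand{\ess}{\hat{\mu}^{\mathrm{ess}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Spec}{Spec}

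\title{Lehmer's problem for hypersurfaces of C.M. abelian varieties:
a proof without auxiliary function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The N\'eron--Tate height extends from the points of an abelian variety to its
subvarieties. One can construct the extension by elimination theory, with
Philippon \cite{phi}, or by arithmetic intersection, with Bost--Gillet--Soul\'e
\cite{BGS} and Zhang \cite{zhang}. It vanishes on torsion subvarieties, and
Lehmer's problem asks how small it can be on the others. In codimension one, the
answer proposed by David and Philippon \cite{DP} does not involve the degree.

\begin{conj}[David--Philippon]
Let $A$ be an abelian variety over a number field $k$, and $L$ a symmetric ample
line bundle on $A$. There is $c(A,L)>0$ such that $\hh_L(V)\geq c(A,L)$ for every
$k$-irreducible hypersurface $V$ which is not a union of torsion subvarieties.
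\end{conj}

For $A$ of C.M. type, Ratazzi \cite{rat} obtained this up to a power of the
logarithm of the degree, with an exponent independent of $\dim A$. We give a short
proof of his theorem.

\subsection{Degree and height}

Let $A/k$ and $L$ be as above, and put $g=\dim A$. Hypersurfaces are reduced, and
their \emph{geometric components} are their irreducible components over $\kb$. A
\emph{torsion subvariety} is a translate of an abelian subvariety by a torsion
point.

\begin{defi}
The variety $A$ is \emph{of C.M. type} if $\End(A_{\kb})\otimes\Q$ contains a
product $F$ of number fields with $\dim_{\Q}F=2g$.
\end{defi}

\begin{defi}
The \emph{degree} of a subvariety $X$ is $\deg_LX=(L^{\dim X}\cdot X)$. Its
\emph{essential minimum} $\ess_L(X)$ is the infimum of the $\theta>0$ for which the
points of $X(\kb)$ of N\'eron--Tate height at most $\theta$ are Zariski dense
in $X$.
\end{defi}

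We write $\hh_L(X)$ for the canonical height of $X$, not divided by the degree.
Its expression as an intersection number is recalled in \S\ref{situation}. Zhang's
inequalities \cite[Theorem 1.10]{zhang} give, for every $k$-irreducible
hypersurface $X$,
\begin{equation}\label{zhang}
\deg_L(X)\,\ess_L(X)\ \leq\ \hh_L(X)\ \leq\ g\deg_L(X)\,\ess_L(X).
\end{equation}

\subsection{Results}

\begin{theo}[Ratazzi]\label{main}
Let $A/k$ be of C.M. type and let $L$ be symmetric and ample. There is $c(A,L)>0$
with the following property. Let $V$ be a $k$-irreducible hypersurface of $A$ which
is not a union of torsion subvarieties, with $\deg_LV\geq3$. Let $s$ be the
dimension of the stabilizer of a geometric component of $V$, and put $\delta=1$ if
$g-s=1$ and $\delta=0$ otherwise. Then
\[
\hh_L(V)\ \geq\ \deg_L(V)\,\ess_L(V)\ \geq\
c(A,L)\,\frac{(\log\log\deg_LV)^{1+2\delta}}{(\log\deg_LV)^{2+\delta}}.
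\]
\end{theo}

\begin{rem}
The condition $\deg_LV\geq3$ only makes the right side meaningful and positive; in
smaller degree the proof gives a positive constant. The integer $s$ is the one used
in \cite{rat}, where $k$ is enlarged at the outset and $s$ enters through the
stabilizer of a geometric component (proof of Proposition 6 there). It is the
dimension of the stabilizer of $V$ itself as soon as the endomorphisms of $A$ are
defined over $k$.
\end{rem}

For $g=1$ this is Laurent's theorem \cite{laurent}, the elliptic analogue of
Dobrowolski's bound \cite{dob}. The proof in \cite{rat} is a transcendence argument,
modelled on the work of Amoroso and David \cite{AD} on tores. It takes from David
and Hindry \cite{DH} the rank and height estimates for a system of derivatives, the
$v$-adic extrapolation with multiplicities, and a lemma separating Frobenius images.

The proof below has no Siegel lemma, no auxiliary function and no extrapolation, and
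only first derivatives occur in it. After making $V$ symmetric, we consider the
divisor
\[
Z=T\,V+\sum_p\alpha_p(V),
\]
where $T$ is an integer and the $\alpha_p$ lift Frobenius morphisms, and we compute
its arithmetic self-intersection in two ways. On one hand it is exactly
$2\deg(Z)\hh(Z)/\deg(A)$. On the other hand it is a sum of heights of effective
cycles and of an archimedean term, which Jensen's inequality and Parseval's formula
bound from below (\S\ref{disc}). By Fermat's little theorem, the cycle in which $V$
meets $\alpha_p(V)$ contains a whole fibre of $\alpha_p(V)$ above $p$
(\S\ref{cong}). Comparing the two computations gives the theorem, for both values of
$\delta$ at once.

Several of these ideas are old. The congruence and the counting of exceptional
primes go back to Dobrowolski, and Lemmas \ref{frob} and \ref{images} are variants
of statements in \cite{DH}. On $\mathbb{G}_m$, Cantor and Straus \cite{CS} replaced
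Siegel's lemma by a discriminant with multiplicities. Our archimedean estimate is an
analogue for divisors of Mahler's discriminant inequality \cite{mahler} and of the
Faltings--Elkies inequality, and smoothing by the heat kernel is Elkies' idea (see
\cite[VI, \S5]{lang}). Inequalities of that type were applied to the elliptic Lehmer
problem by Hindry and Silverman \cite{HS}, and recently, together with Frobenius
congruences, by Mello \cite{mello}. The closest earlier work is that of Winckler
\cite{winckler}, who proved an explicit form of Laurent's theorem by arithmetic
intersection. What is added here is Proposition \ref{energy}, which makes this
approach work for arbitrarily singular hypersurfaces in any dimension.

We use without proof the inequalities (\ref{zhang}), the rules of arithmetic
intersection listed in \S\ref{situation}, standard facts on abelian varieties and
their reduction, B\'ezout's inequality and Chebotarev's theorem. No result of
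\cite{rat}, \cite{DH}, \cite{laurent} or \cite{winckler} is needed, nor is the
Bogomolov conjecture.

\section{Frobenius morphisms and good primes}

\subsection{Frobenius morphisms}

A C.M. abelian variety has potentially good reduction everywhere \cite{ST}. We
replace $k$ by a finite extension, depending only on $A$, over which $A$ has good
reduction everywhere and all its endomorphisms are defined. The hypersurface $V$ may
become reducible, but we shall only use one of its geometric components. We also
replace $L$ by the very ample bundle $L^{\otimes3}$, which multiplies degrees and
heights by constants, and we drop the index $L$. The constants $c_i$, and those
implied by $\ll$ and $\gg$, are positive and depend only on $A/k$ and $L$.

Let $\cO_F$ be the maximal order of $F$, and fix $n\geq1$ with
$n\cO_F\subset\End(A)$. Let $\mathcal{P}$ be the set of primes $p\nmid2n$ that split
completely in $k$. For each of them choose a place $v\mid p$. The reduction $A_v$ is
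an abelian variety over $\mathbb{F}_p$.

\begin{lemma}\label{frob}
For $p\in\mathcal{P}$, the Frobenius endomorphism of $A_v$ lifts to an isogeny
$\alpha_p$ of $A$. The bundle $\alpha_p^*L$ is algebraically equivalent to
$L^{\otimes p}$, and $\hh(\alpha_p(x))=p\,\hh(x)$ for $x\in A(\kb)$. Every abelian
subvariety $B$ of $A_{\kb}$ is defined over $k$ and satisfies
$\card(B\cap\ker\alpha_p)=p^{\dim B}$.
\end{lemma}

\begin{proof}
The Frobenius $\varphi$ is the reduction of an element $\alpha$ of $\cO_F$
(Shimura--Taniyama \cite[\S13]{shimura}). Indeed, it is integral over $\mathbb{Z}$
and commutes with $F$, and $F$ is its own commutant in $\End(A_v)\otimes\Q$ because
the rational $2$-adic Tate module is free of rank one over $F\otimes\Q_2$. The
endomorphism $n\alpha$ of $A$ reduces to $n\varphi$. As reduction is injective on
$A[n]$, it follows that $n\alpha$ kills $A[n]$, so that $\alpha\in\End(A)$.

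Reduction is also injective on homomorphisms. Since $\varphi$ is central in
$\End_{\mathbb{F}_p}(A_v)$, the element $\alpha$ is central in $\End(A)$. Since
$\varphi^*L_v\simeq L_v^{\otimes p}$, the bundles $\alpha^*L$ and $L^{\otimes p}$
define the same map from $A$ to its dual. They are therefore algebraically
equivalent, and $\alpha$ is an isogeny. Being symmetric, they have the same
N\'eron--Tate height. Finally $B$ is the image of an endomorphism, so it is defined
over $k$ and stable under $\alpha$, and
$\deg(\alpha|_B)\deg B=\deg_{\alpha^*L}B=p^{\dim B}\deg B$.
\end{proof}

\subsection{Good primes}

Fix a geometric component $W$ of $V$. It is not a torsion subvariety, since
otherwise all its conjugates would be. Let $B$ be the identity component of its
stabilizer, so that $\dim B=s$. The group
$\Gamma=\mathrm{Gal}(\kb/k)\times\{\pm1\}$ acts on $A(\kb)$ by group automorphisms,
and preserves $B$, degrees and heights. Put
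\[
U=\bigcup_{\gamma\in\Gamma}\gamma(W),\qquad D=\deg U\leq2\deg V,\qquad
\mu=\ess(W)=\ess(V).
\]
Thus $U$ is a symmetric hypersurface defined over $k$.

\begin{defi}
A prime $p\in\mathcal{P}$ is \emph{bad} if $W+\xi\subset U$ for some point $\xi$
whose order in $A/B$ is a power of $p$ other than $1$. Otherwise it is \emph{good}.
\end{defi}

Since $\Gamma$ is transitive on the geometric components of $U$, any of them can
replace $W$ in this definition.

\begin{lemma}\label{images}
\begin{enumerate}
\item There are at most $(g+1)\log_2D$ bad primes.
\item If $p$ is good, then $\deg\alpha_p(U)=p^{g-1-s}D$.
\item No two of the hypersurfaces $U$ and $\alpha_p(U)$, for $p$ good, have a
geometric component in common.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $H=\{x: W+x\subset U\}=\bigcap_{w\in W}(U-w)$ is a finite union of
cosets of $B$. There are at most $D^{g+1}$ of them. To see this, start with the
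family of components of one translate $U-w$. Replace each member not contained in
$H$ by the components of its intersection with a translate $U-w'$ not containing it.
By B\'ezout's inequality this multiplies the total degree by at most $D$, and after
$g$ such steps the union of the family is $H$.

Now let $I$ be a finite set of bad primes. Starting from $W$, move from component to
component of $U$, using for each $p\in I$ one translation as in the definition. The
sum of these translations is a point of $H$ whose order in $A/B$ has exactly the
elements of $I$ as prime divisors. Distinct sets $I$ thus give distinct cosets,
which proves (1).

(2) Let $W_1,W_2$ be geometric components of $U$. Since $\ker\alpha_p$ is a
$p$-group and $p$ is good, a relation $W_1+\xi=W_2$ with $\xi\in\ker\alpha_p$ forces
$\xi\in B$, hence $W_1=W_2$. So distinct components have distinct images, and
$W_1\to\alpha_p(W_1)$ has degree $\card(B\cap\ker\alpha_p)=p^s$. The projection
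formula gives $p^s\deg\alpha_p(W_1)=p^{g-1}\deg W_1$.

(3) Put $\alpha_1=\mathrm{id}$. For $p$ good or equal to $1$, every geometric
component of $\alpha_p(U)$ has degree $p^{g-1-s}\deg W$ and essential minimum
$p\mu$. If $s<g-1$, the degree determines $p$. If $s=g-1$, then $W$ is the fibre of
$A\to A/B$ above a non-torsion point. The N\'eron--Tate height on $A$ dominates a
positive multiple of that of the image in $A/B$, so $\mu>0$, and the essential
minimum determines $p$.
\end{proof}

\section{Data}

\subsection{Setting}\label{situation}

Let $\pi:\cA\to\Spec\cO_k$ be the abelian scheme extending $A$, with zero section
$e$. It is regular and its fibres are integral. We denote by $\cX,\cY,\dots$ the
Zariski closures in $\cA$ of subvarieties $X,Y,\dots$ of $A$.

To hermitian line bundles $\Mb_1,\dots,\Mb_r$ on $\cA$ and a cycle $\cC$ of
dimension $r$ is attached an intersection number $(\Mb_1\cdots\Mb_r\mid\cC)$, which
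we normalize by dividing by $[k:\Q]$. It is symmetric and multilinear, and satisfies
the projection formula and the following rules \cite[\S\S2--3]{BGS}.
\begin{enumerate}
\item[(a)] If $\cC$ lies in the fibre above $v$, the number is the geometric
intersection number times $\log\mathrm{N}(v)/[k:\Q]$.
\item[(b)] If $\cC$ is integral and flat over $\cO_k$, and $t$ is a non-zero section
of $M_r|_{\cC}$, it equals
\[
(\Mb_1\cdots\Mb_{r-1}\mid\dv t)-\frac1{[k:\Q]}\sum_{\sigma:k\hookrightarrow\C}
\int_{\cC_\sigma(\C)}\log\|t\|\ c_1(\Mb_1)\cdots c_1(\Mb_{r-1}).
\]
\item[(c)] If $\Mb_r=\pi^*\Nb$, it equals
$(M_1\cdots M_{r-1}\cdot\cC_k)\,\widehat{\deg}(\Nb)/[k:\Q]$.
\end{enumerate}

\begin{defi}
A hermitian line bundle $\Mb$ on $\cA$ is \emph{normalized} if its generic fibre is
symmetric, its curvature forms are translation invariant, and $e^*\Mb$ is trivial.
\end{defi}

In that case $[2]^*\Mb\simeq\Mb^{\otimes4}$. Indeed, the quotient of the two sides
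has trivial generic fibre and zero curvature, so it comes from $\Spec\cO_k$, and it
is trivial along $e$. Pulling back by $[2]$, which has degree $4^g$, therefore
multiplies the intersection number of $g+1$ normalized bundles both by $4^{g+1}$ and
by $4^g$. Hence
\begin{equation}\label{zero}
(\Mb_0\cdots\Mb_g\mid\cA)=0\qquad\text{if $\Mb_0,\dots,\Mb_g$ are normalized.}
\end{equation}

Let $\Lb$ be the normalized extension of $L$, which is ample on every fibre, and put
$\hh(\cC)=(\Lb^{\dim\cC}\mid\cC)$. The canonical height of a subvariety $X$ of $A$
is $\hh(X)=\hh(\cX)$, and it is non-negative \cite{zhang}. Together with (a), this
gives $\hh(\cC)\geq0$ for every effective cycle $\cC$.

For an effective divisor $X$ on $A$, let $\vartheta_X$ be the canonical section of
$\cO(\cX)$. On each $A_\sigma(\C)$ we give this bundle the unique metric with
translation invariant curvature for which
\[
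u_X=\log\|\vartheta_X\|\quad\text{has mean zero for the Haar measure.}
\]
Call the result $\Ob(X)$. Both $\Ob(X)$ and $u_X$ are additive in $X$. If
$\Mb_1,\dots,\Mb_g$ have invariant curvature, the integrals in (b) vanish for
$\cC=\cA$ and $t=\vartheta_X$, so
\begin{equation}\label{restr}
(\Mb_1\cdots\Mb_g\cdot\Ob(X)\mid\cA)=(\Mb_1\cdots\Mb_g\mid\cX).
\end{equation}

\begin{defi}
For distinct $k$-irreducible hypersurfaces $X$ and $Y$, put
\[
R(X,Y)=\hh\bigl(\dv(\vartheta_X|_{\cY})\bigr)\geq0.
\]
\end{defi}

This number plays the part of the logarithm of a resultant.

\subsection{Choice of parameters}\label{param}

Let $C_0$ be a large constant, to be fixed in \S\ref{end}; the implied constants do
not depend on it. Let $\ell_0$ be large in terms of $C_0$, and let $\ell$ be any
real number with $\ell\geq\max(\ell_0,\log D)$. Put
\[
\lambda=\log\ell,\qquad P=C_0^3\,\ell^{1+\delta}\lambda^{1-2\delta}.
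\]
Let $S$ be the set of good primes in $[P/2,P]$, and put
\[
N=\sum_{p\in S}p^{g-1-s},\qquad
T=\left\lceil\frac{N\lambda}{C_0\ell}\right\rceil.
\]
We shall use the following properties:
\begin{equation}\label{sizes}
\log p\geq\lambda\ \ (p\in S),\qquad \log(4ND)\ll\ell,\qquad 1\leq T\leq N,\qquad
\Bigl(\frac TN+\frac1T\Bigr)\frac\ell\lambda\ll\frac1{C_0}.
\end{equation}
The first two hold because $2\ell\leq P\leq\ell^3$ and $N\leq P^g$. By Chebotarev's
theorem, $[P/2,P]$ contains $\gg P/\lambda$ primes of $\mathcal{P}$. Now
$P/\lambda\geq C_0^3\ell$, while only $\ll\ell$ primes are bad. Hence
$\card S\gg P/\lambda$, and for both values of $\delta$,
\[
N\gg P^{g-s}/\lambda\geq C_0^3(\ell/\lambda)^2 .
\]
So $N\lambda/(C_0\ell)\gg C_0^2\ell/\lambda$. In particular this number lies between
$1$ and $N$, and $T$ is at most twice it. The last two properties follow.

\section{A discriminant inequality}\label{disc}

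\noindent\textbf{Aim:} to bound the resultants between the components of a divisor
in terms of its height and its degree.

\medskip

The section $\vartheta_X$ vanishes on $\cX$, so to intersect $X$ with itself we use
its derivative. Fix invariant vector fields $\partial_1,\dots,\partial_g$ on
$\cA/\cO_k$ which form a basis of $\mathrm{Lie}(A)$ over $k$, and let $\partial$ be
one of them. Let $X$ be a $k$-irreducible hypersurface. If $f$ is a local equation
of $\cX$ and $a$ is a unit, then $\partial(af)\equiv a\,\partial f\pmod f$. The
functions $\partial f$ therefore glue to a regular section $\partial\vartheta_X$ of
$\cO(\cX)|_{\cX}$. Since $df\neq0$ at the smooth points of $X$, one of the sections
$\partial_j\vartheta_X$ is non-zero. We choose one and call it $\vartheta'_X$.

Fix an embedding $\sigma$, and write $A_\sigma(\C)=\C^g/\Lambda$ in coordinates
where $\omega=c_1(\Lb)$ is $\frac i2\sum dz_j\wedge d\bar z_j$. For an effective
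divisor $X$, let $\nu_X=\omega^{g-1}\wedge[X]$, where $[X]$ is the current of
integration. This is a positive measure of mass $\deg X$. The Poincar\'e--Lelong
formula $dd^cu_X=[X]-c_1(\Ob(X))$, multiplied by $\omega^{g-1}$, reads
\begin{equation}\label{laplace}
\kappa\,\Delta u_X=\nu_X-\deg X .
\end{equation}
Here $\Delta$ is the Euclidean Laplacian, $\kappa>0$ does not depend on $X$, and
functions are viewed as distributions by means of the Haar probability measure. For
$0<\eps\leq1$ put
\[
u_X^\eps(x)=\int_{\C^g}u_X(x+\eps z)\,d\gamma(z),
\]
where $\gamma$ is the Gaussian probability measure, of density $e^{-\pi|z|^2}$.

\begin{lemma}\label{arch}
Let $X$ be a $k$-irreducible hypersurface and $Z$ an effective divisor. Then
\begin{enumerate}
\item $\log\|\vartheta_X\|\leq u_X^\eps+c_1\eps^2\deg X$ on $A_\sigma(\C)$;
\item $\log\|\vartheta'_X\|\leq u_X^\eps+c_1\eps^2\deg X+\log(1/\eps)+c_2$ on
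$X_\sigma(\C)$;
\item $\int u_Z^\eps\,d\nu_Z\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the hermitian form on $\C^g$ with $dd^cQ=c_1(\Ob(X))$. As in
(\ref{laplace}) we have $\kappa\Delta Q=\deg X$, so
$\int Q\,d\gamma=\Delta Q/4\pi\leq c_1\deg X$. Fix a point $x$, and pull $\Ob(X)$
back to $\C^g$ by $z\mapsto x+z$. Its metric becomes flat after multiplication by
$e^Q$, so it has a holomorphic frame of norm $e^{-Q(z)}$. In this frame
$\vartheta_X$ is an entire function $f$, and $u_X(x+z)=\log|f(z)|-Q(z)$. Therefore
\[
J:=\int\log|f(\eps z)|\,d\gamma(z)\leq u_X^\eps(x)+c_1\eps^2\deg X .
\]
The measure $\gamma$ is invariant under $z\mapsto e^{i\theta}z$. Jensen's inequality
on the unit circle, applied to $w\mapsto f(w\eps z)$, thus gives
$J\geq\log|f(0)|$, which is (1). If $f(0)=0$, we apply it to
$w\mapsto f(w\eps z)/w$ instead. Using the unitary invariance of $\gamma$, we get
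\[
J\geq\int\log|\eps\,df_0(z)|\,d\gamma(z)
=\log\eps+\log\|df_0\|+\int\log|z_1|\,d\gamma(z).
\]
The last integral is a finite constant, and
$\|\vartheta'_X(x)\|\leq\max_j|df_0(\partial_j)|\ll\|df_0\|$. This gives (2).

For (3), let $a_\xi$ be the Fourier coefficients of the integrable function $u_Z$,
indexed by the lattice dual to $\Lambda$. We have $a_0=0$. The coefficients of
$u_Z^\eps$ are $e^{-\pi\eps^2|\xi|^2}a_\xi$, so its Fourier series converges
uniformly. By (\ref{laplace}), those of $\nu_Z$ are $-4\pi^2\kappa|\xi|^2a_\xi$ for
$\xi\neq0$. Hence
\[
\int u_Z^\eps\,d\nu_Z=-4\pi^2\kappa\sum_{\xi}|\xi|^2e^{-\pi\eps^2|\xi|^2}|a_\xi|^2
\leq0.\qedhere
\]
\end{proof}

\begin{prop}\label{energy}
Let $Z=\sum m_iX_i$ be a symmetric divisor of degree $d\geq1$, where the $X_i$ are
distinct $k$-irreducible hypersurfaces and the $m_i$ are positive integers. Then
\[
\sum_{i\neq j}m_im_jR(X_i,X_j)\ \leq\ \frac{2d\,\hh(Z)}{\deg A}
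+c_3\log(2d)\sum_im_i^2\deg X_i .
\]
\end{prop}

\begin{proof}
We compute $E=(\Lb^{g-1}\cdot\Ob(Z)^2\mid\cA)$ in two ways.

First write $\Ob(Z)=\Mb\otimes\pi^*\Nb$ with $\Nb=e^*\Ob(Z)$, and put
$b=\widehat{\deg}(\Nb)/[k:\Q]$. As $Z$ is symmetric, $\Mb$ is normalized. By
(\ref{restr}), (\ref{zero}) and (c),
\begin{equation}\label{global}
\hh(Z)=(\Lb^g\cdot\Ob(Z)\mid\cA)=b\deg A,\qquad
E=2bd=\frac{2d\,\hh(Z)}{\deg A}.
\end{equation}

Next define non-zero regular sections $t_{ij}$ of $\cO(\cX_i)|_{\cX_j}$ by
$t_{ij}=\vartheta_{X_i}|_{\cX_j}$ for $i\neq j$, and $t_{ii}=\vartheta'_{X_i}$. By
(\ref{restr}) and (b),
\begin{equation}\label{local}
E=\sum_{i,j}m_im_j(\Lb^{g-1}\cdot\Ob(X_i)\mid\cX_j)
=\sum_{i,j}m_im_j\,\hh(\dv t_{ij})-\frac1{[k:\Q]}\sum_\sigma I_\sigma,
\end{equation}
where $I_\sigma=\sum_{i,j}m_im_j\int\log\|t_{ij}\|\,d\nu_{X_j}$, the integrals being
taken on $A_\sigma(\C)$. Parts (1) and (2) of Lemma \ref{arch} give
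\[
I_\sigma\leq\int u_Z^\eps\,d\nu_Z+c_1\eps^2d^2
+\bigl(\log(1/\eps)+c_2\bigr)\sum_im_i^2\deg X_i .
\]
The first term is at most $0$ by part (3). Taking $\eps=1/d$, we obtain
$I_\sigma\leq c_3\log(2d)\sum m_i^2\deg X_i$. Finally,
$\hh(\dv t_{ij})=R(X_i,X_j)$ for $i\neq j$, and $\hh(\dv t_{ii})\geq0$. It remains
to compare (\ref{global}) with (\ref{local}).
\end{proof}

\section{The Frobenius congruence}\label{cong}

We now bound a resultant from below. The model is Dobrowolski's remark that, for
$f\in\mathbb{Z}[x]$, the resultant of $f(x)$ and $f(x^p)$ is divisible by
$p^{\deg f}$.

\begin{prop}\label{fermat}
Let $X$ be a $k$-irreducible hypersurface, let $p\in\mathcal{P}$, and suppose that
$Y=\alpha_p(X)$ is different from $X$. Then
\[
R(X,Y)\geq\frac{\log p}{[k:\Q]}\,\deg Y .
\]
\end{prop}

\begin{proof}
The isogeny $\alpha_p$ extends to $\cA$ and induces a finite surjective morphism
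$\alpha:\cX\to\cY$, of degree $m$ say. On the fibre $A_v$, the map $\alpha_p$ fixes
the scheme-theoretic points and raises functions to the power $p$. So if $f$ is a
local equation of $\cX$ at a point of $\cX_v$, then $\alpha_p^*f\equiv f^p$ modulo
the prime ideal of $v$. The restriction of $\alpha_p^*f$ to $\cX$ is therefore
divisible by a uniformizer at $v$.

Consequently the Cartier divisor $\dv(\vartheta_X|_{\cY})-\cY_v$ on $\cY$ has an
effective pull-back by $\alpha$. Pushing this forward, we find that the cycle
$m\bigl(\dv(\vartheta_X|_{\cY})-\cY_v\bigr)$ is effective. Hence
$R(X,Y)\geq\hh(\cY_v)$. By flatness $\cY_v$ has degree $\deg Y$, and (a) gives the
result.
\end{proof}

\section{Conclusion}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality of the theorem is contained in (\ref{zhang}). For the second,
take the parameters of \S\ref{param} and consider the symmetric divisor
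\[
Z=T\,U+\sum_{p\in S}\alpha_p(U).
\]
By Lemma \ref{images}, its summands have no common component, and
$\sum_{p\in S}\deg\alpha_p(U)=ND$. Each component of $Z$ has essential minimum at
most $P\mu$. With the notation of Proposition \ref{energy}, and using
(\ref{zhang}), we thus have
\[
d=(T+N)D\leq2ND,\qquad \sum m_i^2\deg X_i=(T^2+N)D,\qquad \hh(Z)\leq gdP\mu .
\]
On the left side of Proposition \ref{energy}, keep only the pairs
$(X,\alpha_p(X))$, where $X$ is a $k$-irreducible component of $U$ and $p\in S$.
Each has weight $T$. Proposition \ref{fermat} and (\ref{sizes}) give
\[
TND\lambda\ \ll\ N^2D^2P\mu+(T^2+N)D\ell .
\]
Divide by the left side. By the definition of $T$ and by (\ref{sizes}),
\[
1\ \ll\ \frac{NP}{T\lambda}\,D\mu+\Bigl(\frac TN+\frac1T\Bigr)\frac\ell\lambda
\ \ll\ \frac{C_0P\ell}{\lambda^2}\,D\mu+\frac1{C_0}.
\]
We now fix $C_0$ large enough for the last term to be absorbed by the left side.
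This also fixes $\ell_0$, and for every $\ell\geq\max(\ell_0,\log D)$ we obtain
\[
2\deg(V)\,\ess(V)\ \geq\ D\mu\ \gg\ \frac{\lambda^2}{C_0P\ell}
=C_0^{-4}\,\frac{(\log\ell)^{1+2\delta}}{\ell^{2+\delta}} .
\]
Let $D_0\geq3$ be the degree of $V$ for the original line bundle, so that
$D\leq2\cdot3^{g-1}D_0$. For a sufficiently large constant $c_4\geq1$ we may take
$\ell=c_4\log D_0$. Then $\log\ell\geq\log\log D_0>0$, and the theorem follows.
\end{proof}

\end{document}
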